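\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\R{{\mathbb R}}
\def\n{{\mathbf n}}
\def\ess{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp spectral bounds for the Neumann-Poincar\'e operator]{Sharp spectral bounds for the Neumann-Poincar\'e operator on domains with convex corners in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Neumann-Poincar\'e operator is considered on the energy space of a domain in $\R^n$ which is locally $C^1$-diffeomorphic to a convex one. We determine the smallest interval that contains the essential spectrum whenever every tangent cone contains a circular cone of aperture $\theta$. The lower endpoint is $-(1-\theta/\pi)$ in all dimensions and is attained by a wedge. The upper endpoint is an explicit hypergeometric expression and is attained by the circular cone. The proof constructs optimal reflections in convex hypersurfaces. The bound fails for general Lipschitz domains in two and three dimensions, while its limit as $n\to\infty$ is the best dimension-free bound for that class.
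\end{abstract}
\maketitle

\section{Introduction}

A corner on the boundary of a domain $\Omega\subset\R^n$ destroys the compactness of the double layer potential, and with it the shortest route from potential theory to Fredholm's theorems. The loss is measured by the essential spectrum. We study the boundary double layer potential $K$, or Neumann-Poincar\'e operator, normalized by $K1=1$ and acting on $H^{1/2}(\partial\Omega)$. On this space the spectrum is real, and it is governed by Poincar\'e's comparison of the inner and outer energies of a potential \cite{KPS,PP14}.

In the plane the answer can be read off from the angles. Perfekt and Putinar \cite[Theorem 4.6]{PP14} proved the bound
\begin{equation}\label{eq:PP}
|\ess(K)|\le\max_{1\le j\le N}(1-\theta_j/\pi)
\end{equation}
for the essential spectral radius of a curvilinear polygon whose sides have H\"older continuous tangents and whose angles $0<\theta_j<\pi$ satisfy $\sum_{j<N}(\pi-\theta_j)+\theta_N\le\pi$. They later showed, for sufficiently smooth sides and arbitrary angles, that $\ess(K)$ is the symmetric interval of radius $\max_j|1-\theta_j/\pi|$ \cite{PP17}; see also \cite{BZ}.

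In three dimensions the wedge was treated by Perfekt \cite{Per} and rotationally symmetric conical points by Helsing and Perfekt \cite{HP}. For Lipschitz polyhedra, de Le\'on-Contreras and Perfekt \cite{LP} identified $\ess(K)$ with the union of the spectra of the tangent cones. The endpoints of these spectra are given only implicitly, through spectral problems on spherical polygons. Since a corner in space is no longer described by a single number, one is led to ask which corner of a given opening is the worst.

We answer this question for convex corners, and so obtain the optimal form of \eqref{eq:PP} in every dimension. Throughout, $0<\theta<\pi$, $\alpha=\theta/2$ and $\nu=(n-2)/2$. A circular cone has \emph{aperture} $\theta$ if its generators make the angle $\alpha$ with its axis. Put
\[
F(t)={}_2F_1\bigl(\nu,\nu;\nu+\tfrac12;\sin^2\tfrac t2\bigr),\qquad
Q_n(\theta)=\frac{(F'/F)(\pi-\alpha)}{(F'/F)(\alpha)},\qquad n\ge3,
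\]
let $Q_2(\theta)=(\pi-\alpha)/\alpha$, and set $\Lambda_n=(Q_n-1)/(Q_n+1)$. For instance,
\[
\Lambda_2(\theta)=1-\frac\theta\pi,\qquad
\Lambda_4(\theta)=\frac{\theta(2\pi-\theta)}{2\pi}\cot\frac\theta2-\Bigl(1-\frac\theta\pi\Bigr).
\]
When $n=3$, $F(t)=P_{-1/2}(\cos t)$, and $\Lambda_3$ is one of the spectral values found for circular conical points in \cite{HP}.

A bounded Lipschitz domain is called \emph{curvilinear convex} if near each boundary point some $C^1$-diffeomorphism makes it agree with a convex domain. This class contains all bounded convex domains, all curvilinear polyhedra with convex corners, and all polygons with $C^1$ sides and angles less than $\pi$.

\begin{maintheorem}
Let $\Omega\subset\R^n$, $n\ge2$, be curvilinear convex with connected boundary, and suppose that each tangent cone of $\Omega$ contains a circular cone of aperture $\theta$. Then
\[
\ess(K)\subset\bigl[-(1-\theta/\pi),\,\Lambda_n(\theta)\bigr],\qquad |\ess(K)|\le\Lambda_n(\theta).
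\]
The right endpoint belongs to $\ess(K)$ if some tangent cone is a circular cone of aperture $\theta$, and the left endpoint if some tangent cone is a wedge of angle $\theta$.
\end{maintheorem}

For $n=2$ this contains \eqref{eq:PP}, with no condition on the sum of the angles. For $n\ge3$ the corners need be neither polyhedral nor symmetric, and there may be infinitely many of them.

The paper is arranged as follows. Section \ref{sec:prelim} reduces the problem to estimating the energy needed to extend a function across a Lipschitz graph. The ideas used there are known. Spectral bounds by reflection go back to Ahlfors \cite{Ahl}, and localized reflections underlie the $T$-coercivity method \cite{BCC}. Lower bounds by blow-up appear in \cite[Theorem 4.2]{PP14} and, in a general form, in \cite{Jung}.

Section \ref{sec:refl} contains the main construction. A reflection in a circular cone is transplanted to a convex hypersurface by letting the vertex slide along the hypersurface, so that corresponding rays obey the mirror law. Three inequalities guarantee that this does not increase the distortion.

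In Section \ref{sec:bounds} we verify these inequalities for the extremal reflection in the cone. The outcome, Theorem \ref{thm:graph}, is a sharp extension theorem for unbounded convex domains. It is an $n$-dimensional counterpart of Krushkal's theorem \cite{Kru}, on which the proof of \eqref{eq:PP} rests; for sharp extension constants of planar sectors, see \cite{FI}. We then deduce Theorem \ref{thm:main} and examine what happens without convexity.

\section{Preliminaries}\label{sec:prelim}

For an open set $U$ we write $U_e=\R^n\setminus\overline U$ and $E_U(f)=\int_U|\nabla f|^2\,dx$. It will be enough to consider real-valued functions. Let $\Omega$ be a bounded Lipschitz domain with connected boundary and outer normal $\n$, and let
\[
Kf(x)=\frac{2}{|S^{n-1}|}\,\mathrm{p.v.}\!\int_{\partial\Omega}\frac{(y-x)\cdot\n_y}{|x-y|^n}f(y)\,d\sigma(y),\qquad x\in\partial\Omega.
\]
Denote by $\mathfrak S$ the Hilbert space of functions $u\in H^1_{\mathrm{loc}}(\R^n)$ of finite energy which are harmonic off $\partial\Omega$ and vanish at infinity, normed by $\|\nabla u\|_{L^2}$. We use the following fact \cite[Theorem 3.9]{PP14}: the operator $K^*$ on $H^{-1/2}(\partial\Omega)$, restricted to charges of mean zero if $n=2$, is similar to the self-adjoint operator $\mathcal A$ on $\mathfrak S$ given by
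\[
\langle\mathcal Au,u\rangle=E_{\Omega_e}(u)-E_\Omega(u).
\]
In particular $\ess(K)=\ess(\mathcal A)$.

A \emph{graph domain} is a set $V=\{x_n>\varphi(x')\}$, in some Cartesian coordinates, with $\varphi$ Lipschitz. Then $V_e$ is a graph domain too. For compactly supported $f\in H^1(\R^n)$ put
\[
\mathcal E_V(f)=\min\{E_{V_e}(w): w\in H^1_{\mathrm{loc}}(\R^n),\ w=f\text{ in }V\}.
\]
The minimizer is found by orthogonal projection, so it depends linearly and continuously on $f$. Let $Q(V)$ be the least constant such that $\mathcal E_V(f)\le Q(V)E_V(f)$ for all $f$. It is invariant under similarities, and by continuity it may be computed with $f\in C_c^\infty$. Testing with $f(x)\eta(y/R)$, $\eta\in C_c^\infty(\R)$, and letting $R\to\infty$, we see that
\begin{equation}\label{eq:product}
Q(V\times\R)\ge Q(V).
\end{equation}

By a \emph{reflection} $\Psi:V_e\to V$ we mean a locally bi-Lipschitz homeomorphism which extends continuously to the identity on $\partial V$. Extending $f\in C_c^\infty$ from $V$ by $f\circ\Psi$ and changing variables gives
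\begin{equation}\label{eq:reflect}
\|D\Psi\|^2\le Q\,|\det D\Psi|\ \text{ a.e.}\quad\Longrightarrow\quad Q(V)\le Q.
\end{equation}

For Lipschitz domains $V_j$, write $V_j\to V$ if each compact subset of $V$ eventually lies in $V_j$, and each compact subset of $V_e$ eventually lies in $(V_j)_e$. If $w_j\in H^1_{\mathrm{loc}}(\R^n)$ and $w_j=f$ in $V_j$, then
\begin{equation}\label{eq:lsc}
E_{V_j}(f)\to E_V(f),\qquad \mathcal E_V(f)\le\liminf E_{(V_j)_e}(w_j).
\end{equation}
Indeed, a subsequence of bounded energy has a weak limit point in $H^1_{\mathrm{loc}}$, and this limit equals $f$ in $V$. For graph domains it follows that $Q(V)\le\liminf Q(V_j)$.

\begin{lemma}\label{lem:local}
Let $\Omega$ be a bounded Lipschitz domain with connected boundary.
\begin{enumerate}
\item[(a)] Suppose that for every $a\in\partial\Omega$ there are a $C^1$-diffeomorphism $\Phi$ near $a$ with $D\Phi(a)=I$, and a graph domain $V$ with $Q(V)<Q$, such that $\Phi(\Omega)$ agrees with $V$ near $\Phi(a)$. Then $\max\ess(K)\le\frac{Q-1}{Q+1}$.
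\item[(b)] If $a_j\in\partial\Omega$, $r_j\to0$, and $(\Omega-a_j)/r_j$ tends to a graph domain $V$, then $\max\ess(K)\ge\frac{Q(V)-1}{Q(V)+1}$.
\end{enumerate}
Both statements also hold with $Q(V_e)$ and $-\min\ess(K)$ in place of $Q(V)$ and $\max\ess(K)$.
\end{lemma}

\begin{proof}
(a) Let $u_j\to0$ weakly in $\mathfrak S$. Then $u_j\to0$ in $L^2_{\mathrm{loc}}$, and by harmonicity the energy of $u_j$ outside any neighborhood of $\partial\Omega$ tends to $0$. Cover $\partial\Omega$ by finitely many balls $U$, on each of which the map $\Phi$ changes energies by at most a factor $c$ with $c^2Q(V)\le Q$. Choose functions $\eta\in C_c^\infty(U)$ whose squares add up to $1$ near $\partial\Omega$.

Fix one of them and let $v_j=\eta u_j$. Transplant $v_j$ by $\Phi$, take the minimal extension from $V$, transplant back, and multiply by a cutoff in $C_c^\infty(U)$ equal to $1$ on the support of $\eta$. This gives a weakly null sequence $w_j\in H^1_0(U)$ with $w_j=v_j$ in $\Omega$. By Rellich's theorem the derivatives of the cutoffs contribute only $o(1)$, so $E_{\Omega_e}(w_j)\le QE_\Omega(v_j)+o(1)$. Since $h_j=w_j-v_j$ vanishes in $\Omega$ and $u_j$ is harmonic in $\Omega_e$,
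\[
\int_{\Omega_e}\nabla v_j\cdot\nabla h_j=\int_{\Omega_e}\nabla u_j\cdot\nabla(\eta h_j)+o(1)=o(1).
\]
Hence $E_{\Omega_e}(v_j)\le E_{\Omega_e}(w_j)+o(1)$. Summing over the balls yields
\begin{equation}\label{eq:null}
E_{\Omega_e}(u_j)\le QE_\Omega(u_j)+o(1).
\end{equation}
Applied to a Weyl sequence of $\mathcal A$, this proves (a).

(b) Let $Q>0$ satisfy $\max\ess(K)<\frac{Q-1}{Q+1}$. By the spectral theorem, \eqref{eq:null} holds for all weakly null sequences in $\mathfrak S$. Given $f\in C_c^\infty$, let $f_j(x)=r_j^{-\nu}f((x-a_j)/r_j)$, and let $u_j$ solve the interior and exterior Dirichlet problems with data $f_j$. Up to an additive constant, $u_j$ is the orthogonal projection of $f_j$ onto $\mathfrak S$, so it is weakly null. Therefore $E_{\Omega_e}(u_j)\le QE_\Omega(f_j)+o(1)$. Rescale the function which equals $f_j$ in $\Omega$ and $u_j$ in $\Omega_e$, and apply \eqref{eq:lsc}. The result is $Q(V)\le Q$.

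The roles of the two sides can be interchanged in both arguments.
\end{proof}

\section{The reflections}\label{sec:refl}

Let $e$ be the vertical unit vector and $C$ the open circular cone with vertex $0$, axis $e$ and aperture $\theta$. The points of $C_e$ are
\[
z=|z|(-\cos T\,e+\sin T\,\omega),\qquad 0\le T<\pi-\alpha,\quad\omega\perp e,\quad|\omega|=1.
\]
A \emph{profile} consists of a smooth odd function $t(T)$ and a smooth even function $\lambda(T)>0$ on $|T|\le\pi-\alpha$, with $0<t'<1$ and $t(\pi-\alpha)=\alpha$. It defines a diffeomorphism
\[
\Psi_0:C_e\to C,\qquad\Psi_0(z)=\lambda|z|(\cos t\,e+\sin t\,\omega).
\]
We abbreviate
\begin{equation}\label{eq:data}
m=t',\quad k=\frac{\sin t}{\sin T},\quad\beta=\frac{\lambda'}\lambda,\quad\gamma=\frac{\pi-T-t}2,\quad\ell=(1-\lambda)\cot\gamma.
\end{equation}
In $C_e$ we have $0<m,k<1$ and $0<\gamma\le\pi/2$. The directions of $z$ and $\Psi_0(z)$ are exchanged by the orthogonal reflection $R$ in the hyperplane with normal
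\[
\n(z)=-\cos\tfrac{T-t}2\,e+\sin\tfrac{T-t}2\,\omega.
\]
The map $z\mapsto|z|\n(z)$ is a diffeomorphism of $C_e$ onto the open cone of vectors making an angle less than $\pi/2-\alpha$ with $-e$.

Off the axis, use an orthonormal frame with $e_1=z/|z|$ and $e_2=\sin T\,e+\cos T\,\omega$. Then $\n^\perp$ is spanned by $\tau_0=\cos\gamma\,e_1+\sin\gamma\,e_2$ and $e_3,\dots,e_n$, and
\begin{equation}\label{eq:A}
A:=R\,D\Psi_0=\lambda\begin{pmatrix}1&\beta\\0&m\end{pmatrix}\oplus\lambda kI_{n-2}.
\end{equation}
The map $|z|D\n$ annihilates $e_1$, sends $e_2$ to $\frac{1-m}2\tau_0$, and multiplies $e_3,\dots,e_n$ by $\sin\frac{T-t}2/\sin T=(1-k)/(2\sin\gamma)$. Thus, for $\tau\perp\n$ and $v\in\R^n$,
\begin{equation}\label{eq:form}
\tau\cdot D\n\,v=\frac{(1-m)\tau_2v_2+(1-k)\sum_{j\ge3}\tau_jv_j}{2|z|\sin\gamma}.
\end{equation}
This form is positive definite on $\n^\perp$. The same holds on the axis, where $k=m$.

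\begin{lemma}\label{lem:slide}
Let $V=\{x_n>\varphi(x')\}$, where $\varphi$ is the maximum of finitely many affine functions whose gradients have lengths in $(0,\cot\alpha)$. Every $p\in V_e$ can be written uniquely as $p=x+z$, where $x\in\partial V$, $z\in C_e$, and $\n(z)$ is the outer normal of a supporting hyperplane at $x$. The map
\[
\Psi(x+z)=x+\Psi_0(z)
\]
is a reflection $V_e\to V$, and its inverse is a reflection $V\to V_e$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of all such pairs $(x,z)$. By the nearest point projection, $(x,z)\mapsto x+|z|\n(z)$ is a homeomorphism of $\mathcal M$ onto $V_e$. So $\mathcal M$ is a connected $n$-manifold. Put $P_e=x+z$ and $P_i=x+\Psi_0(z)$. The slopes are strictly less than $\cot\alpha$, so $\gamma$ is bounded away from $0$ on $\mathcal M$, and $V-x$ contains a fixed cone wider than $C$. It follows that $P_e\in V_e$, $P_i\in V$, and
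\begin{equation}\label{eq:dist}
\dist(P_e,\partial V)\ge z\cdot\n=|z|\sin\gamma\gtrsim|z|,\qquad\dist(P_i,\partial V)\gtrsim|z|.
\end{equation}
Hence $P_e:\mathcal M\to V_e$ and $P_i:\mathcal M\to V$ are proper.

We claim that they are locally bi-Lipschitz. If $P_e$ were not, there would be distinct pairs $(x,z)$, $(\tilde x,\tilde z)$, both tending to some $(x_0,z_0)\in\mathcal M$, with $x-\tilde x=\tilde z-z+o(|\tilde z-z|)$. We may assume that $(\tilde z-z)/|\tilde z-z|\to v$. Convexity gives
\[
(x-\tilde x)\cdot\n(z)\ge0\ge(x-\tilde x)\cdot\n(\tilde z).
\]
In the limit $v\perp\n(z_0)$ and $v\cdot D\n(z_0)v\le0$, contrary to \eqref{eq:form}. The same argument applies to $P_i$ with the field $\n\circ\Psi_0^{-1}$. By \eqref{eq:A}, its form on $\n^\perp$ is \eqref{eq:form} with the two coefficients divided by $\lambda m$ and $\lambda k$.

By invariance of domain, $P_e$ and $P_i$ are proper local homeomorphisms, hence coverings. Their targets are simply connected, so they are homeomorphisms, and $\Psi=P_iP_e^{-1}$. The boundary behavior of $\Psi$ and $\Psi^{-1}$ follows from \eqref{eq:dist} and $|P_i-P_e|\lesssim|z|$.
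\end{proof}

We next compute $D\Psi$. For almost every $p$, the point $x$ lies in the relative interior of a face of $V$, and $\n(z)$ lies in the relative interior of the normal cone of that face. We may also assume that $z$ is off the axis, since no facet is horizontal. Let $L\subset\n^\perp$ be the tangent space of the face. Near $p$, the point $x$ varies in the directions of $L$, and $z$ varies independently in a manifold with tangent space $L'=\{v:D\n\,v\perp L\}$. By \eqref{eq:form}, $L'$ is complementary to $L$. Thus $R\,D\Psi$ is the linear map $B_L$ determined by
\[
B_L=I\ \text{ on }L,\qquad B_L=A\ \text{ on }L'.
\]

If $L=0$, then $B_L=A$. Otherwise $L$ is an orthogonal sum $\R\tau\oplus L_0$ with $L_0\perp e_1,e_2$. The subspace $L_0$ reduces $B_{\R\tau}$, which acts on it as $\lambda kI$, and $B_L$ is obtained by replacing this block with the identity. After scaling $\tau$ and choosing $e_3$ we have
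\[
\tau=(\cot\gamma\cos\phi,\ \cos\phi,\ \sin\phi),\qquad B_{\R\tau}=B\oplus\lambda kI_{n-3}.
\]
(If $n=2$, take $\phi=0$ and discard all but the first two coordinates.) Put
\begin{gather*}
\delta=(1-m)\cos^2\phi+(1-k)\sin^2\phi,\qquad w=(1-m)\cos^2\phi/\delta,\\
\mu=wk+(1-w)m,\qquad h=(k-m)\sin\phi\cos\phi/\delta,
\end{gather*}
and $a=(0,\cos\phi,\sin\phi)$, $b=(0,-\sin\phi,\cos\phi)$. By \eqref{eq:form}, $(\R\tau)'$ contains $e_1$ and
\[
v=\bigl(0,\ -(1-k)\sin\phi,\ (1-m)\cos\phi\bigr)/\delta=ha+b.
\]
Consequently
\begin{equation}\label{eq:B}
\begin{gathered}
Be_1=\lambda e_1,\qquad Ba=a+\ell\cos\phi\,e_1,\\
Bv=\lambda(ha+\mu b)-\lambda\beta\,\frac{(1-k)\sin\phi}{\delta}\,e_1,
\end{gathered}
\end{equation}
and $\det B=\lambda^2\mu$.

The next lemma gives conditions under which no $B_L$ has larger distortion than $A$. Let $\kappa\ge1$ be the ratio of the singular values of the $2\times2$ block in \eqref{eq:A}, that is,
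\begin{equation}\label{eq:kappa}
\kappa+1/\kappa=(1+m^2+\beta^2)/m.
\end{equation}

\begin{lemma}\label{lem:matrix}
Let $n\ge3$ and suppose that
\begin{equation}\label{eq:three}
m\le k,\qquad1\le\lambda\le\frac1k,\qquad\frac{(\lambda-1)^2}{\lambda}\le\frac{(\kappa-1)^2}{\kappa}\sin^2\gamma.
\end{equation}
Then $\|B_L\|^2\le\kappa(\lambda k)^{2-n}\det B_L$ for every subspace $L\subset\n^\perp$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:kappa} and the last inequality in \eqref{eq:three} say that
\begin{equation}\label{eq:shears}
\beta^2=(\kappa-m)(m\kappa-1)/\kappa,\qquad\ell^2\le(\lambda\kappa-1)(\kappa-\lambda)/\kappa.
\end{equation}
In particular $\kappa\ge1/m\ge1/k\ge\lambda$. For $L=0$ the assertion is an equality, since $\|A\|^2=\lambda^2m\kappa$. For $L\ne0$ we have $\lambda k\le1\le\|B\|$, so passing from $B_{\R\tau}$ to $B_L$ preserves the norm and does not decrease the determinant. It therefore suffices to prove that
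\[
\|B\|^2\le\Xi:=\lambda\kappa\mu/k.
\]

Note that $m\le\mu\le k$ and $1-\mu=(1-m)(1-k)/\delta$. Introduce the non-negative numbers
\[
\rho_1=\frac{1-k}{1-\mu}\le1,\qquad\rho_2=\frac{1-\mu}{1-m},\qquad g=\rho_2\,\frac{\mu-m}{1-k},\qquad d=1-\lambda k.
\]
They satisfy
\begin{gather*}
\cos^2\phi=w\rho_1,\qquad\rho_2\sin^2\phi=1-w,\qquad h^2=(1-\rho_1)g,\\
1-\rho_1+\mu\rho_1=k,\qquad\mu-m\rho_2=1-\rho_2=\rho_1g.
\end{gather*}
For $y=y_0e_1+y_1a+y_2v$, formula \eqref{eq:B} gives
\begin{align*}
|y|^2&=y_0^2+(y_1+hy_2)^2+y_2^2,\\
|By|^2&=(c_0y_0+c_1y_1+c_2y_2)^2+(y_1+\lambda hy_2)^2+\lambda^2\mu^2y_2^2,
\end{align*}
where $c_0=\lambda$, $c_1=\ell\cos\phi$ and $c_2=-\lambda\beta\rho_2\sin\phi$. The weights
\[
p_0=\frac{\lambda k}{\kappa\mu},\qquad p_1=\frac{wk(\kappa-\lambda)}{\kappa\mu},\qquad p_2=\frac{(1-w)(m\kappa-\lambda k)}{\kappa\mu}
\]
are non-negative and add up to $1$. By \eqref{eq:shears} and $\lambda k\le1$,
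\[
c_0^2=p_0\Xi,\qquad c_1^2\le p_1\rho_1(\Xi-\mu/k),\qquad c_2^2\le p_2\rho_2\lambda^2\mu(\kappa-m).
\]
The Cauchy-Schwarz inequality now yields
\[
(c_0y_0+c_1y_1+c_2y_2)^2\le\Xi y_0^2+\rho_1(\Xi-\mu/k)y_1^2+\rho_2\lambda^2\mu(\kappa-m)y_2^2.
\]
Hence $\Xi|y|^2-|By|^2\ge N_{11}y_1^2+2N_{12}y_1y_2+N_{22}y_2^2$, where, by the identities above and $\lambda^2\mu\kappa=(1-d)\Xi$,
\begin{align*}
N_{11}&=\Xi-1-\rho_1(\Xi-\mu/k)=(1-\rho_1)(\Xi-1/k),\\
N_{12}&=h(\Xi-\lambda),\\
N_{22}&=\Xi(1+h^2)-\lambda^2(h^2+\mu^2)-\rho_2\lambda^2\mu(\kappa-m)=g(\Xi-\lambda^2k)+\rho_2d\,\Xi.
\end{align*}
The diagonal entries are non-negative, because $\Xi\ge1/k\ge\lambda^2k$. Using
\[
(\Xi-1/k)(\Xi-\lambda^2k)-(\Xi-\lambda)^2=-d^2\Xi/k,
\]
we find
\[
N_{11}N_{22}-N_{12}^2=\frac{(1-\rho_1)\rho_2d\,\Xi}{k}\Bigl(k\Xi-1-d\,\frac{\mu-m}{1-k}\Bigr).
\]
This is non-negative as well, since $d\le1-k$ and $k\Xi-1\ge\mu/m-1\ge\mu-m$.
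\end{proof}

\section{Spectral bounds for curvilinear convex domains}\label{sec:bounds}

Assume for the next two lemmas that $n\ge3$. The function $F$ is even and analytic on $(-\pi,\pi)$, both $F$ and $F'$ are positive on $(0,\pi)$, and
\begin{equation}\label{eq:F}
F''+2\nu\cot t\,F'=\nu^2F.
\end{equation}
Equivalently, $r^{-\nu}F(t)$ is harmonic, where $r=|x|$ and $t$ is the angle between $x$ and a fixed direction. Define $0\le\chi<\pi/2$, $q$ and $s$ on $[0,\pi)$ by
\[
\tan\chi=\frac{F'}{\nu F},\qquad q=\frac{\sin(t-2\chi)}{\sin t}=\cos2\chi-\sin2\chi\cot t,\qquad s=\frac{\sin2\chi}{\sin t}.
\]
From \eqref{eq:F} and the definitions,
\begin{equation}\label{eq:chi}
\chi'=\nu q,\qquad\mathrm e^{2i\chi}=q+s\,\mathrm e^{it},\qquad q(0)=1/(n-1).
\end{equation}

\begin{lemma}\label{lem:ode}
The functions $\chi$, $q$ and $s$ are strictly increasing on $[0,\pi)$, and $q$ is a convex function of $y=-\cos2\chi$.
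\end{lemma}

\begin{proof}
The function $t-2\chi$ is positive for small $t>0$, and its derivative would be $1$ at any zero in $(0,\pi)$. So it stays positive, and $\chi'=\nu q>0$. We may therefore use $y$ as a variable. Both $y$ and $q$ are even analytic functions of $t$, and $y''(0)>0$, so $q$ is analytic in $y$ also at $y=-1$.

Differentiation gives $q'\sin t=s-2\nu q\cos(t-2\chi)$ and $y'=2\nu q\sin2\chi$. By \eqref{eq:chi}, $s^2=1+2qy+q^2$ and $s\cos(t-2\chi)=1+qy$. With dots denoting derivatives in $y$, we obtain the first of the following equations, and the others by differentiating it:
\begin{align}
2\nu(1-y^2)\dot q&=q^{-1}+2y+q-2\nu(1+qy),\notag\\
2\nu(1-y^2)\ddot q&=(1-q^{-2}+2\nu y)\dot q+2-2\nu q,\label{eq:q2}\\
2\nu(1-y^2)\dddot q&=(1-q^{-2}+6\nu y)\ddot q+2q^{-3}\dot q^2.\label{eq:q3}
\end{align}
At $y=-1$ we have $q<1$ and $2\nu q<1$, so \eqref{eq:q2} and \eqref{eq:q3} give $\dot q>0$ and $\ddot q>0$ there. At a first zero of $\ddot q$ we would have $\dot q>0$, and then $\dddot q>0$ by \eqref{eq:q3}, which is impossible. Thus $\dot q,\ddot q>0$ throughout.

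Finally, $s\dot s=q+(y+q)\dot q$ is positive if $y+q\ge0$. If $y+q<0$, then $y<0$ and $q<1$, and \eqref{eq:q2} implies $(q^{-2}-1)\dot q<2$. Hence
\[
|y+q|\,\dot q\le(1-q)\dot q<\frac{2q^2}{1+q}<q,
\]
and again $\dot s>0$.
\end{proof}

We now choose the profile. Let
\begin{equation}\label{eq:u}
u=r^{-\nu}\frac{F(t)}{F(\alpha)}\ \text{ in }C,\qquad u=r^{-\nu}\frac{F(T)}{F(\pi-\alpha)}\ \text{ in }C_e,
\end{equation}
where $t$ and $T$ are measured from $e$ and $-e$. The angular distribution of its energy is described by
\[
J(t)=F(t)F'(t)\sin^{n-2}t=\int_0^t\bigl(F'(\xi)^2+\nu^2F(\xi)^2\bigr)\sin^{n-2}\xi\,d\xi.
\]
We ask $\Psi_0$ to preserve $u$ and, up to a constant factor, this distribution:
\begin{equation}\label{eq:profile}
\frac{J(t(T))}{J(\alpha)}=\frac{J(T)}{J(\pi-\alpha)},\qquad\lambda(T)^\nu=\frac{F(t(T))\,F(\pi-\alpha)}{F(T)\,F(\alpha)}.
\end{equation}

\begin{lemma}\label{lem:profile}
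Equations \eqref{eq:profile} define a profile which satisfies \eqref{eq:three}, and $\kappa(\lambda k)^{2-n}=Q_n(\theta)$ identically.
\end{lemma}

\begin{proof}
The function $J^{1/(n-1)}$ extends to an odd analytic function with positive derivative. Hence $t(T)$ is smooth, odd and increasing, $\lambda$ is smooth and even, and $t<T$ for $T>0$. Write $\chi=\chi(t)$ and $X=\chi(T)$. Since $J'/J=2\nu/\sin2\chi$ and $F'/F=\nu\tan\chi$,
\[
m=\frac{\sin2\chi}{\sin2X},\qquad\beta=m\tan\chi-\tan X=\frac{\cos2X-\cos2\chi}{\sin2X}<0.
\]
Thus $m/k=s(t)/s(T)<1$ for $0<T\le\pi-\alpha$, while $t'(0)^{n-1}=J(\alpha)/J(\pi-\alpha)<1$. So we have a profile, and $m\le k$. Substitution in \eqref{eq:kappa} gives
\begin{equation}\label{eq:kappa2}
\kappa=\frac{\tan X}{\tan\chi},\qquad\frac{\kappa-1}{\sqrt\kappa}=\frac{|\mathrm e^{2iX}-\mathrm e^{2i\chi}|}{\sqrt{\sin2X\sin2\chi}}.
\end{equation}
Inserting $J=\nu F^2\tan\chi\sin^{n-2}t$ in \eqref{eq:profile}, we get $\kappa=Q_n(\theta)(\lambda k)^{n-2}$.

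Next, the definition of $q$ shows that
\[
\frac{k'}k=m\cot t-\cot T=-(1+c)\beta,\qquad c=c(T)=\frac{q(T)-q(t)}{\cos2\chi-\cos2X}.
\]
The number $c$ is the slope of a chord of the increasing convex function $y\mapsto q$. It is therefore positive and increases with $T$. Integrating from $T$ to $\pi-\alpha$, where $k=\lambda=1$, we obtain
\[
\log(1/k)\ge(1+c)\log\lambda\ge0.
\]
This proves $1\le\lambda\le1/k$. Since $\sinh$ is convex on $[0,\infty)$, it also gives
\begin{equation}\label{eq:step}
(1+c)\frac{\lambda-1}{\sqrt\lambda}\le\frac{1-k}{\sqrt k}=\sin\gamma\,\frac{|\mathrm e^{iT}-\mathrm e^{it}|}{\sqrt{\sin T\sin t}}.
\end{equation}
By \eqref{eq:chi} and the triangle inequality,
\begin{align*}
\sqrt{s(T)s(t)}\,|\mathrm e^{iT}-\mathrm e^{it}|&\le|s(T)\mathrm e^{iT}-s(t)\mathrm e^{it}|\\
&\le|\mathrm e^{2iX}-\mathrm e^{2i\chi}|+q(T)-q(t)\le(1+c)\,|\mathrm e^{2iX}-\mathrm e^{2i\chi}|.
\end{align*}
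Combining this with \eqref{eq:step} and \eqref{eq:kappa2} yields the last inequality in \eqref{eq:three}.
\end{proof}

\begin{theorem}\label{thm:graph}
Let $V\subsetneq\R^n$, $n\ge2$, be a convex domain which contains a circular cone of aperture $\theta$. Then
\[
Q(V)\le Q_n(\theta),\qquad Q(V_e)\le Q_2(\theta).
\]
The first inequality is an equality if the recession cone of $V$ is a circular cone of aperture $\theta$, and the second if $V$ is a wedge of angle $\theta$. Moreover $Q_n(\theta)\le Q_{n+1}(\theta)$.
\end{theorem}

\begin{proof}
In suitable coordinates $V$ is the epigraph of a convex function with Lipschitz constant at most $\cot\alpha$. Such a function is a locally uniform limit of functions as in Lemma \ref{lem:slide}. By lower semicontinuity it is enough to prove the two inequalities for the domains of that lemma.

Take first the profile $t=T/Q_2$, $\lambda=1$. Here $m=1/Q_2$, $\beta=\ell=0$, and $m\le k$ by the concavity of the sine. By \eqref{eq:B}, $B=\operatorname{diag}(1,1,\mu)$ in the basis $e_1,a,b$. Hence all singular values of $D\Psi^{-1}$ lie in $[1,Q_2]$, and $\|D\Psi^{-1}\|^2\le Q_2|\det D\Psi^{-1}|$. By \eqref{eq:reflect}, $Q(V_e)\le Q_2$. When $n=2$ the map $\Psi$ satisfies the same inequality, so $Q(V)\le Q_2$. When $n\ge3$, take instead the profile \eqref{eq:profile}. Lemmas \ref{lem:matrix} and \ref{lem:profile} give $\|D\Psi\|^2\le Q_n|\det D\Psi|$, so $Q(V)\le Q_n$.

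For the cases of equality, let $n\ge3$ and $f_j=\eta(j^{-1}\log r)\,u$, where $u$ is given by \eqref{eq:u} and $0\ne\eta\in C_c^\infty(\R)$. By the formula for $J$ there is $c_0>0$ such that
\[
E_C(f_j)=c_0j\,\frac{F'}F(\alpha)+O(1),\qquad E_{C_e}(f_j)=c_0j\,\frac{F'}F(\pi-\alpha)+O(1).
\]
If $h$ has finite energy and vanishes in $C$, then $\|h/r\|_{L^2}\lesssim\|\nabla h\|_{L^2}$ by Poincar\'e's inequality on spheres. Since $u$ is harmonic off $\partial C$,
\[
\Bigl|\int_{C_e}\nabla f_j\cdot\nabla h\Bigr|\le\|r\Delta f_j\|_{L^2(C_e)}\|h/r\|_{L^2}\lesssim j^{-1/2}\|\nabla h\|_{L^2}.
\]
It follows that $\mathcal E_C(f_j)=E_{C_e}(f_j)+O(1/j)$, and so $Q(C)\ge Q_n$.

For $n=2$ the same argument with $u=1$ gives $Q(C)\ge Q_2$: the two energies are proportional to $\alpha/j$ and $(\pi-\alpha)/j$, and the error is $O(j^{-3})$. With the sides interchanged, and with $u=t/\alpha$ in $C$ and $u=T/(\pi-\alpha)$ in $C_e$ for signed angles, it gives $Q(C_e)\ge Q_2$. By \eqref{eq:product} this settles the wedge in all dimensions.

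If the recession cone of $V$ is $\overline C$, then $\varepsilon V\to C$ as $\varepsilon\to0$, and thus $Q(V)\ge Q(C)$. Finally, $C\times\R$ contains a circular cone of aperture $\theta$ in $\R^{n+1}$, whence $Q_n=Q(C)\le Q(C\times\R)\le Q_{n+1}$.
\end{proof}

Localization now gives the main result.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$, $n\ge2$, be curvilinear convex with connected boundary, and suppose that each tangent cone of $\Omega$ contains a circular cone of aperture $\theta$. Then
\[
\ess(K)\subset\bigl[-(1-\theta/\pi),\,\Lambda_n(\theta)\bigr],\qquad|\ess(K)|\le\Lambda_n(\theta).
\]
The right endpoint belongs to $\ess(K)$ if some tangent cone is a circular cone of aperture $\theta$, and the left endpoint if some tangent cone is a wedge of angle $\theta$.
\end{theorem}

\begin{proof}
Let $a\in\partial\Omega$. After composing with an affine map, the diffeomorphism at $a$ satisfies $\Phi(a)=0$ and $D\Phi(a)=I$, and $\Phi(\Omega)$ agrees near $0$ with a convex domain $G$. The tangent cone $\lim_{r\to0}(\Omega-a)/r$ is then $\bigcup_{r>0}G/r$, and we may assume that it contains $C$.

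Let $C'$ be the coaxial cone of aperture $\theta'<\theta$. For small $\delta>0$ the compact set $S=\overline{C'}\cap\{|x|=\delta\}$ lies in $G$. Choose a ball $U$ about $0$, of radius less than $\delta/2$, with $U+S\subset G$. By convexity, $x+y\in G$ whenever $x\in G\cap U$, $y\in C'$ and $|y|\le\delta$. Hence the convex domain $V=(G\cap U)+C'$ agrees with $G$ in $U$.

By Theorem \ref{thm:graph}, $Q(V)\le Q_n(\theta')$ and $Q(V_e)\le Q_2(\theta')$. Lemma \ref{lem:local}(a) gives the inclusion as $\theta'\to\theta$, and the bound on the radius follows because $\Lambda_2\le\Lambda_n$. The last assertion is Lemma \ref{lem:local}(b), applied to the tangent cone.
\end{proof}

The right endpoint is thus attained by the convex hull of a ball and a point from which the ball is seen under the angle $\theta$. The left endpoint is attained by the intersection of two balls with dihedral angle $\theta$. Neither can be improved, for any $n$ or $\theta$, even among convex domains.

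The proof also allows reentrant corners. If at each boundary point the hypotheses hold for either $\Omega$ or $\Omega_e$, then still $|\ess(K)|\le\Lambda_n(\theta)$. It is natural to ask whether the cone condition alone implies this bound. In general it does not.

\begin{proposition}\label{prop:lip}
Let $\mathcal L_n(\theta)$ be the class of bounded domains in $\R^n$ with connected boundary which agree locally with graph domains of Lipschitz constant at most $\cot(\theta/2)$.
\begin{enumerate}
\item[(a)] For $n=2,3$ and all small $\theta$, some $\Omega\in\mathcal L_n(\theta)$ has $|\ess(K)|>\Lambda_n(\theta)$.
\item[(b)] Every $\Omega\in\mathcal L_n(\theta)$ has $|\ess(K)|\le\cos(\theta/2)$, and $\Lambda_n(\theta)\to\cos(\theta/2)$ as $n\to\infty$. Hence no smaller bound holds in all dimensions.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $M=\cot\alpha$, $\varphi=M\dist(x_1,2\mathbb Z)$ and $V=\{x_2>\varphi\}\subset\R^2$. Let $f=1-x_2/M$ in the triangle $M|x_1|<x_2<M$, and $f=0$ in the rest of $V$. Then $E_V(f)=1/M$. At height $x_2\in(0,M)$, any extension of $f$ drops from $1-x_2/M$ to $0$ along two horizontal segments of length $2(1-x_2/M)$. Hence $\mathcal E_V(f)\ge M/2$, and
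\[
Q(V\times\R)\ge Q(V)\ge M^2/2\sim1/(2\alpha^2),\qquad\alpha\to0.
\]
On the other hand $Q_2\sim\pi/\alpha$. For $n=3$, $F$ is $2/\pi$ times the complete elliptic integral of modulus $\sin(t/2)$, which gives $Q_3\sim8/(\alpha^2\log(1/\alpha))$. Both are smaller than $M^2/2$ for small $\theta$.

Now take a smooth bounded convex domain which agrees with $\{x_n>0\}$ near $0$. Replace its boundary there by the graph of $\sum_jr_j\varphi_j((x'-a_j)/r_j)$, where $\varphi_j=\min(\varphi,M(j-|x'|)_+)$ and the balls $|x'-a_j|\le jr_j$ are small, disjoint and shrink to $0$. The new domain lies in $\mathcal L_n(\theta)$ and has $V\times\R^{n-2}$ as a blow-up limit. Apply Lemma \ref{lem:local}(b).

(b) The classical reflection $(x',x_n)\mapsto(x',2\varphi(x')-x_n)$ preserves volume, and its derivative has norm at most $M+\sqrt{1+M^2}=\cot(\alpha/2)$. By \eqref{eq:reflect} and Lemma \ref{lem:local}(a), $|\ess(K)|\le\cos\alpha$.

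Since $q$ increases, $\nu q(t)(\pi-t)\le\int_t^\pi\chi'\le\pi/2$. Thus $0\le\sin(t-2\chi)\le\pi/(2\nu)$ on $[0,\pi)$. The function $t-2\chi$ is continuous and vanishes at $0$, so $\chi(t)\to t/2$ as $n\to\infty$. Therefore $Q_n=\tan\chi(\pi-\alpha)/\tan\chi(\alpha)\to\cot^2(\alpha/2)$, that is, $\Lambda_n\to\cos\alpha$. The convex hull of a ball and a point, as above, lies in $\mathcal L_n(\theta)$ and attains $\Lambda_n(\theta)$.
\end{proof}

The example in (a) relies on $Q_n=o(\theta^{-2})$, which is false for $n\ge4$. We have not been able to decide whether $|\ess(K)|\le\Lambda_n(\theta)$ holds throughout $\mathcal L_n(\theta)$ in those dimensions, and we conjecture that it does.

\end{document}
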